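\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sS}{\mathsf S}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\title{Four-dimensional Ricci solitons conformal to a product of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the local structure of four-dimensional Ricci solitons that are conformal to a product of two surfaces, with no assumption on the symmetry, the conformal factor, or the soliton vector field. Apart from products and warped products, they are the Pleba\'nski--Demia\'nski Einstein metrics and two explicit families of toric steady gradient solitons. This removes the symmetry and homogeneity hypotheses from a theorem of Firester and Tsiamis and supplies a family missing from their list. Neither of the two families occurs in a complete soliton.
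\end{abstract}

\maketitle

\section{Introduction}

A Ricci soliton is a Riemannian metric $g$ with a vector field $V$ such that $\Ric+\frac12\cL_Vg=\lambda g$ for a constant $\lambda$. In dimension four, a natural class in which to seek solitons consists of the metrics
\begin{equation}\label{eq:class}
g=q^{-2}(g_1+g_2),
\end{equation}
where $(\Sigma_1,g_1)$ and $(\Sigma_2,g_2)$ are surfaces and $q$ is a positive function on $\Sigma_1\times\Sigma_2$. Locally, this class contains the Schwarzschild metric, the static Pleba\'nski--Demia\'nski metrics \cite{PD}, and the Bryant soliton.

Firester and Tsiamis \cite{FT} studied its toric members,
\begin{equation}\label{eq:toric}
g=\frac1{q(x,y)^2}\Big(\frac{dx^2}{A(x)}+A(x)\,ds^2+\frac{dy^2}{B(y)}+B(y)\,dt^2\Big).
\end{equation}
They found that the soliton equation forces $\det D^2q=0$. Their main result \cite[Theorem 1.1]{FT} concerns the \emph{conformally cylindrical} case, where $q$ is homogeneous of degree one. It lists Einstein metrics, products, conformally flat metrics, and a steady family with $q=x^\beta y^{1-\beta}$. They also treated factors of constant curvature, but left open the case of a general solution of $\det D^2q=0$. Zhang \cite{Zh} considered a variant of \eqref{eq:toric} with non-orthogonal Killing fields.

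More is known when $V$ is restricted. Einstein metrics conformal to a product are described by K\"uhnel and Rademacher \cite{KR}, and conformally K\"ahler gradient solitons were studied by Maschler \cite{Ma}. Tran \cite[Theorems 3.2 and C]{Tr} recently proved that the conformal factor of a toric conformally K\"ahler \emph{gradient} soliton with non-constant potential is homogeneous about some point or depends on one affine variable, and he analyzed the first case for $\lambda\ne0$.

We treat the whole class \eqref{eq:class}, with $V$ arbitrary and no Killing field given in advance.

\begin{theorem}\label{thm:main}
Let $(M^4,g,V)$ be a Ricci soliton that is locally conformal to a product of surfaces. Near every point of a dense open subset of $M$, the metric $g$ is one of:
\begin{enumerate}[(i)]
\item a product of two soliton surfaces with the same $\lambda$;
\item a warped product $g_\Sigma+\varphi^2g_K$, where $\varphi$ is a function on the surface $\Sigma$ and $g_K$ is a surface metric of constant curvature;
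\item the Pleba\'nski--Demia\'nski Einstein metric \eqref{eq:toric}, with $q=x+y$, $\deg A\le3$, and $A(x)+B(-x)$ constant;
\item a metric \eqref{eq:toric} from one of the families $\mathrm{(N1)}$, $\mathrm{(N2)}$ of Table~\ref{tab}.
\end{enumerate}
Conversely, every metric in Table~\ref{tab} satisfies $\Ric_g+\operatorname{Hess}_gf=0$ wherever $q,A,B>0$.
\end{theorem}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c||c|c|}\hline
 & (N1): $x,y>0$, $\nu\neq0$, $\alpha=\sqrt{1+\nu^2}$ & (N2): $k_1\ne0$\\ \hline\hline
$q$ & $x^{(1-\nu-\alpha)/2}\,y^{(1+\nu-\alpha)/2}\,(k_1x^\alpha+k_2y^\alpha)$ & $k_1e^{x+y}+k_2$\\ \hline
$A$ & $x^2(c+mk_1x^{\alpha}+nk_2x^{-\alpha})$ & $c+mk_1e^x+nk_2e^{-x}$\\ \hline
$B$ & $y^2(-c+mk_2y^{\alpha}+nk_1y^{-\alpha})$ & $-c+mk_2e^{-y}+nk_1e^{y}$\\ \hline
$f$ & $\nu\log(x/y)$ & $-(x+y)$\\ \hline
\end{tabular}
\smallskip
\caption{The two steady families. Here $\nu,k_1,k_2,c,m,n$ are real constants.}\label{tab}
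\end{table}

Thus, outside of products and warped products, the torus symmetry and the existence of a potential both follow from the soliton equation. We do not list the solitons in class (ii); for \eqref{eq:toric} with $q=q(x)$ they are governed by ODEs, cf.\ \cite[Proposition 3.4]{FT}. The conformally flat solitons belong to class (ii), since they are warped products over an interval (Proposition~\ref{prop:flat}). In the coordinates \eqref{eq:toric}, the classification reads as follows.

\begin{theorem}\label{thm:toric}
Let \eqref{eq:toric} be a Ricci soliton with $A''+B''\ne0$ and $q_xq_y\ne0$. Near every point of a dense open set, after affine changes of $x$ and of $y$, the triple $(q,A,B)$ is as in Theorem~\ref{thm:main}(iii) or Table~\ref{tab}. In particular, either $q$ is homogeneous or $q=k_1e^{x+y}+k_2$.
\end{theorem}

For $k_1k_2=0$, our families are (S7) and (S5) of \cite{FT}. The other members that are not conformally flat are absent from \cite[Theorem 1.1 and Proposition 3.7]{FT}, so those lists need to be enlarged; see Remark~\ref{rem:new}. A conformally cylindrical example is
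\[
q=x^{3/4}y^{1/4}+x^{-1/2}y^{3/2},\qquad A=x^{13/4},\qquad B=y^{13/4},\qquad f=\tfrac34\log(x/y).
\]
The conformal factor of (N1) already arises in the proof of \cite[Proposition 4.6]{FT}, where it is discarded at the last soliton equation. Proposition~\ref{prop:exist} shows that this equation does hold.

It is suggested at the end of \cite{FT} that a cusp factor $B=y^2$ might allow further non-homogeneous solutions. In (N2) a factor of constant curvature is flat, so by Theorem~\ref{thm:toric} any such solution is conformally flat or has $q$ depending on one variable. Finally, completeness excludes both families.

\begin{corollary}\label{cor:complete}
If $(M,g)$ in Theorem~\ref{thm:main} is connected and complete, then case (iv) does not occur. Hence $g$ is Einstein, or is locally of type (i) or (ii) on a dense open set.
\end{corollary}

For the metrics of Table~\ref{tab}, $e^{-f}g$ solves the Einstein--scalar equation $\Ric=\frac12df\otimes df$. Scalar field deformations of the C-metric are known in general relativity, see \cite[\S3.2]{Li}, and we claim no novelty for solutions of that equation.

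\section{Reduction of the soliton equation}\label{sec:reduction}

It suffices to show that every open set contains a smaller one on which the conclusions hold. We therefore shrink the domain freely, and assume that each function we meet vanishes identically or nowhere.

Metric operations refer to $h=g_1+g_2$ unless marked otherwise. We write $d=d_1+d_2$, let $K_i$ be the Gauss curvatures, and set $\kappa_i=-2K_i$ and $\kappa=\kappa_1+\kappa_2$. The metric is conformally flat exactly when $\kappa=0$. For symmetric tensors, $\equiv$ means equality modulo functional multiples of $g_1$ and $g_2$. By the conformal change formula, the soliton equation is
\begin{equation}\label{eq:sol}
q^2(K_1g_1+K_2g_2)+2q\nabla^2q+\tfrac12\cL_Vh=\big(\lambda-q\Delta q+3|dq|^2+q^{-1}V(q)\big)h .
\end{equation}

\subsection{Killing potentials}
Let $\cP_i$ be the space of functions $w$ on $\Sigma_i$ with $\nabla^2w=\mu(w)g_i$, and put $\cP=\cP_1+\cP_2$. We recall some standard facts. The Ricci identity gives $d\mu(w)=-K_i\,dw$. So $w$ is determined by $(w,dw,\mu(w))$ at one point, and all values occur if $K_i$ is constant. If $x\in\cP_1$ and $dx\ne0$, then the rotated gradient of $x$ is a Killing field $\partial_s$, and
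\[
g_1=A(x)^{-1}dx^2+A(x)\,ds^2,\qquad \mu(x)=\tfrac12A',\qquad \kappa_1=A''.
\]
Any $w\in\cP_1$ with $dw\wedge dx=0$ is affine in $x$. Since $dK_1\wedge dw=0$, it follows that $\cP_1=\langle1,x\rangle$ if $dK_1\ne0$.

A conformal vector field $Y$ on a surface satisfies
\begin{equation}\label{eq:confK}
(\Delta+2K)\dv Y=-2Y(K).
\end{equation}
If $Y(x)=\psi(x)$ depends only on $x$, the conformal Killing equation shows that $c=\partial_s(Y(s))$ is constant and
\begin{equation}\label{eq:NL}
\dv Y=\psi'+c,\qquad A\psi'-A'\psi=cA .
\end{equation}

\begin{lemma}\label{lem:fields}
Suppose that $\frac12\cL_Xh=\beta_1g_1+\beta_2g_2$. Then $X=Y_1+Y_2+\sum_j(w_j\nabla\phi_j-\phi_j\nabla w_j)$, where $Y_i$ is a conformal field on $\Sigma_i$, $\phi_j\in\cP_1$ and $w_j\in\cP_2$. With $\omega=\sum_j d\phi_j\otimes dw_j$, we have
\begin{equation}\label{eq:beta}
\beta_1=\tfrac12\dv Y_1+\sum w_j\mu(\phi_j),\quad \beta_2=\tfrac12\dv Y_2-\sum\phi_j\mu(w_j),\quad 2\,d_1d_2(\beta_1-\beta_2)=\kappa\,\omega .
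\end{equation}
\end{lemma}
\begin{proof}
The components $X_i$ of $X$ are conformal on each slice, and for $U_i\in T\Sigma_i$,
\[
\omega(U_1,U_2):=\langle\nabla_{U_2}X,U_1\rangle=-\langle\nabla_{U_1}X,U_2\rangle .
\]
For fixed $U_1$, the form $\omega(U_1,\cdot)$ is exact and is dual to the conformal field $-\nabla_{U_1}X_2$, so it lies in $d\cP_2$. By symmetry $\omega\in d\cP_1\otimes d\cP_2$. Subtracting the corresponding sum from $X$ leaves a field with no mixed derivatives, which is $Y_1+Y_2$. The formulas \eqref{eq:beta} follow by differentiation.
\end{proof}

\subsection{The Monge--Amp\`ere condition}
The next lemma is the form without symmetry of the condition $\det D^2q=0$ from \cite{FT}, and uses the auxiliary field introduced there.

\begin{lemma}\label{lem:MA}
For null vectors $z\in T\Sigma_1\otimes\bC$ and $w\in T\Sigma_2\otimes\bC$, the Hessian of $q$ satisfies $q_{zz}q_{ww}=q_{zw}^2$. Consequently, after possibly exchanging the factors, either
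\begin{enumerate}[(a)]
\item $q=q_1+y$, with $q_1$ a function on $\Sigma_1$ and $y\in\cP_2$; or
\item $\nabla^2q=\mu_1g_1+\mu_2g_2\pm\xi\otimes\xi$, where both components $\xi_1,\xi_2$ of the one-form $\xi$ are non-zero.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:sol}, the field $S=V+2q\nabla q$ has $\frac12\cL_Sh\equiv2\,dq\otimes dq$. Hence
\[
\nabla_zS_z=2q_z^2,\qquad\nabla_wS_w=2q_w^2,\qquad\nabla_zS_w+\nabla_wS_z=4q_zq_w .
\]
The derivatives $\nabla_z,\nabla_w$ commute. Applying $\nabla_z\nabla_w$ to the last equation and substituting the first two gives the identity.

If $d_1d_2q=0$, we get (a). Otherwise, $|q_{zw}|=|q_{z\bar w}|$ shows that the mixed Hessian has rank one. Write it as $q_{13}\,e^1\otimes e^3$ in orthonormal frames, and take $z=e_1+ie_2$ and $w=e_3\pm ie_4$. Then $q_{12}=q_{34}=0$ and $(q_{11}-q_{22})(q_{33}-q_{44})=q_{13}^2$. This is (b), with $\mu_1=q_{22}$ and $\mu_2=q_{44}$.
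\end{proof}

\subsection{An ODE lemma}
Even in the toric case, $V$ need not commute with $\partial_s$ and $\partial_t$. We control this failure through \eqref{eq:NL}. Let $\cR$ be the ring of finite sums $A=\sum_{j\in\bC}A_j$, where $A_j=x^jp_j(\log x)$ and $p_j$ is a polynomial. We call $A_j$ the component of exponent $j$, and order $\bC$ lexicographically by real and imaginary part.

\begin{lemma}\label{lem:NL}
Let $A\ne0$ and $A\psi'-A'\psi=cA$.
\begin{enumerate}[(a)]
\item If $A,\psi\in\cR$, then $\psi_j$ is a constant multiple of $A_j$ for each $j\ne1$. For some constant $C$, the function $\psi-CA$ has no exponent larger than $1$. Its component of exponent $1$ is a multiple of $x$, unless the largest exponent of $A$ is $1$. If $A,\psi$ are polynomials, then $\psi-CA$ is affine.
\item If $A,\psi$ are finite sums $\sum e^{jx}p_j(x)$, then some $\psi-CA$ has no exponent $j$ larger than $0$.
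\end{enumerate}
\end{lemma}
\begin{proof}
Put $L=\log x$ and let $x^jL^i$ be the leading monomial of $A$. Choose $C$ so that it is absent from $\psi-CA$, which solves the same equation. Suppose that $\psi-CA\ne0$, with leading monomial $x^{j'}L^{i'}$. The Wronskian has leading monomial $x^{j+j'-1}L^{i+i'}$ if $j\ne j'$, and $x^{2j-1}L^{i+i'-1}$ if $j=j'$. Hence $j'=1$, and $i'=0$ if $j\ne1$. Reversing the order of the exponents handles those smaller than $1$. In (b), the same comparison gives $j+j'=j$.
\end{proof}

\subsection{Proof outline}
Section~\ref{sec:rigidity} settles case (a) of Lemma~\ref{lem:MA} and the conformally flat case. In the remaining case, it shows that $q$ is the envelope of a curve in $\cP$ and that $g$ is toric. The graph of $q(x,y)$ is then a developable surface, and $A,B$ satisfy a linear ODE along each ruling. In Section~\ref{sec:toric} we continue these ODEs into the complex domain. A singular point that moves with the ruling cannot be a singularity of $A$ or $B$, and this leads to the conclusion that $q$ is homogeneous or depends on $x+y$. Section~\ref{sec:cone} treats homogeneous $q$, and Section~\ref{sec:proofs} collects the results.

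\section{Rigidity results without symmetry}\label{sec:rigidity}

\subsection{Split conformal factors and warped products}

\begin{proposition}\label{prop:split}
In case (a) of Lemma~\ref{lem:MA}, if $\kappa\ne0$, then $g$ is of type (i), (ii) or (iii) in Theorem~\ref{thm:main}. It is of type (iii) if $q$ depends on both factors.
\end{proposition}
\begin{proof}
If $q$ is constant, restricting \eqref{eq:sol} to the slices gives (i). In general, we solve a $\bar\partial$-equation to find a field $Y_0$ on $\Sigma_1$ with $\frac12\cL_{Y_0}g_1+2q_1\nabla^2q_1\equiv0$, taking $Y_0=0$ if $q_1\in\cP_1$. Lemma~\ref{lem:fields} applies to $X=V-Y_0+2(y\nabla q_1-q_1\nabla y)$. The coefficients of $g_1$ and $g_2$ on the left of \eqref{eq:sol} agree, so
\begin{equation}\label{eq:split0}
q^2K_1+\beta_1+(\text{a function on }\Sigma_1)=q^2K_2+2(q+q_1)\mu(y)+\beta_2 .
\end{equation}
Applying $d_1d_2$ gives
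\begin{equation}\label{eq:split1}
\kappa\,(\omega-2\,dq_1\otimes dy)=2q\,(d\kappa_1\otimes dy-dq_1\otimes d\kappa_2).
\end{equation}

\smallskip\noindent\textbf{Step 1: $q$ depends on one factor.}
We may take $y=0$ and $dq_1\neq0$. Then $g$ is a warped product, and we must show that $K_2$ is constant. Suppose that $d\kappa_2\ne0$. By \eqref{eq:split1}, $\omega=dx\otimes dz$ for non-constant $x\in\cP_1$ and $z\in\cP_2$, with profile functions $A(x)$ and $B(z)$, and $\kappa\,dx=-\kappa_2'(z)\,d(q^2)$. Thus $d_1d_2\log|\kappa|=0$, which makes $\kappa_1$ constant. We can then normalize $x=q^2$ and $\kappa_2'=-\kappa$.

Differentiating the $g_1$-coefficient of \eqref{eq:sol} in $z$ gives $A'=A/x$. So $A=a_1x$ with $a_1\neq0$, $\kappa_1=0$, and $B$ is an affine function plus a non-zero multiple of $e^{-z}$. As $B''+B'$ is constant, \eqref{eq:split0} gives $\dv Y_2=a_1z+\mathrm{const}$. By \eqref{eq:confK}, $Y_2(z)=\psi(z)$, and by \eqref{eq:NL}, $\psi$ is a polynomial of degree two. The exponential terms in $B\psi'-B'\psi=cB$ give $\psi'+\psi=c$, a contradiction.

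\smallskip\noindent\textbf{Step 2: $q$ depends on both factors.}
By \eqref{eq:split1}, $\omega=2\,d\phi\otimes dy$ with $\phi\in\cP_1$, and
\begin{equation}\label{eq:split2}
\kappa\,d(\phi-q_1)=q\,\big(d\kappa_1-\kappa_2'(y)\,dq_1\big).
\end{equation}
Suppose that $d(\phi-q_1)\ne0$. On a generic curve in $\Sigma_1$, parametrized by $x=q_1$, this reads $\chi(x)\kappa=(x+y)(\kappa_1'-\kappa_2')$ with $\chi\ne0$. Two $y$-derivatives give $(\chi+2)\kappa_2''+(x+y)\kappa_2'''=0$. Hence either $\kappa_2''=0$, or $\chi=-2$ and $\kappa_2'''=0$. In both cases the identity is polynomial in $y$. Setting $y=-x$ gives $\kappa_1(x)=-\kappa_2(-x)$, and so $\chi\kappa=-(x+y)^2\kappa_2''$. This contradicts $\kappa\neq0$ in the first case and $\kappa_{xy}=0$ in the second.

Therefore $x:=q_1\in\cP_1$ and $V=Y_1+Y_2$, and \eqref{eq:split2} shows that $A'''=B'''$ is constant. Now \eqref{eq:split0} reads
\begin{equation}\label{eq:split3}
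qN=\dv Y_1-\dv Y_2,\qquad N=q(A''-B'')-2(A'-B').
\end{equation}
The divergences are thus polynomials, and by \eqref{eq:sol}, $V(q)$ is a polynomial divisible by $x+y$. So $Y_1(x)=\psi(x)$ and $Y_2(y)=-\psi(-y)$ for a polynomial $\psi$. Setting $y=-x$ in \eqref{eq:split3} shows that $Y_1,Y_2$ have the same constant $c$ in \eqref{eq:NL}.

If $\psi=0$, then $N=0$ and $A'(x)=B'(-x)$, which is (iii). If $\psi\ne0$, then $A(x)$ and $B(-x)$ solve the same first-order equation \eqref{eq:NL}, so they are proportional. For cubics this gives $B(-x)=-A(x)$, again (iii). If the degrees are at most two, then $N_x=-\kappa\ne0$ forces $\deg\psi=3$, contrary to Lemma~\ref{lem:NL}.
\end{proof}

\subsection{Envelopes of Killing potentials}
We turn to case (b) of Lemma~\ref{lem:MA}, where we may assume that $d_1q$ and $d_2q$ are non-zero. A dot denotes the derivative in a parameter $\tau$.

\begin{lemma}\label{lem:env}
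There are a foliation by hypersurfaces $L_\tau$, a curve $\ell=\ell_\tau$ in $\cP$, and a curve of vector fields $X=X_\tau$ with $\cL_Xh\equiv0$ and $\dot X=2(\dot\ell\,\nabla\ell-\ell\,\nabla\dot\ell)$, such that along $L_\tau$
\begin{equation}\label{eq:env}
q=\ell,\quad dq=d\ell,\quad \dot\ell=0,\quad\ddot\ell\ne0,\quad \nabla^2q=\nabla^2\ell-\ddot\ell^{-1}d\dot\ell\otimes d\dot\ell,\quad V=X .
\end{equation}
\end{lemma}
\begin{proof}
Put $\vartheta_i=d\mu_i+K_i\,d_iq$. For $U,U'\in\ker\xi$, the Ricci identity for $\nabla^2q$, projected to $T\Sigma_i$, is
\[
\pm d\xi(U,U')\,\xi_i^\sharp+\vartheta_i(U)\,U_i'-\vartheta_i(U')\,U_i=0,\qquad i=1,2 .
\]
The kernel of $\xi$ is spanned by $e_2,e_4$ and a combination $e$ of $e_1,e_3$ with non-zero coefficients. Inserting $(e_2,e_4)$, $(e_2,e)$ and $(e_4,e)$ in turn shows that $d\xi,\vartheta_1,\vartheta_2$ vanish on $\ker\xi$. So $\ker\xi$ is tangent to the level sets $L_\tau$ of a submersion $\tau$.

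We claim that at each point, $(q,dq,\mu_1,\mu_2)$ agrees with the corresponding data of an element of $\cP$. A factor of constant curvature imposes no condition, so suppose that $dK_1\ne0$. The form $d(d_1q)=\pm\xi_2\wedge\xi_1$ vanishes on the leaves, as does $d\vartheta_1$. Hence $dK_1\wedge d_1q=0$, because the leaves submerse onto $\Sigma_1$. Differentiating along $\Sigma_2$ shows that $\xi_1$ is also proportional to $dK_1$. On each slice, the gradient of $q$ is therefore an eigenvector of its Hessian, so the level curves of $K_1$ are parallel. Write $g_1=dr^2+\varphi^2ds^2$ with $q_s=0$. Then $\mu_1=q_r\varphi_r/\varphi$, and $\vartheta_1(e_2)=0$ allows us to take $\varphi=\varphi(r)$. Now $x=\int\varphi\,dr$ lies in $\cP_1$ and $\mu_1=q_x\mu(x)$. The same applies to $\Sigma_2$, which proves the claim.

Along a curve in a leaf, the data of $q$ and those of an element of $\cP$ satisfy the same linear ODE. So the element $\ell$ depends only on $\tau$. Differentiating $q=\ell_\tau$ and $dq=d\ell_\tau$ gives $\dot\ell=0$ and $\pm\xi\otimes\xi=d\tau\otimes d\dot\ell$ along $L_\tau$. Since $d\dot\ell=-\ddot\ell\,d\tau$ there, the assertions about $\ell$ follow.

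Finally, integrate the equation for $\dot X$ with zero initial value, and let $V_0$ equal $X_\tau$ along $L_\tau$. Then $\frac12\cL_{V_0}h\equiv-2q\,d\tau\otimes d\dot\ell\equiv\frac12\cL_Vh$. Adding $V-V_0$ to every $X_\tau$ completes the proof.
\end{proof}

From now on $\mu_i$ refers to $\ell_\tau$, and $\beta_i,\omega$ refer to $X_\tau$. For each fixed $\tau$, define functions on the whole domain by
\[
N=\ell(\kappa_1-\kappa_2)-4(\mu_1-\mu_2),\qquad F=\ell N-2(\beta_1-\beta_2).
\]
Along $L_\tau$, the left side of \eqref{eq:sol} is $\sum_i(\ell^2K_i+2\ell\mu_i+\beta_i)g_i$. So \eqref{eq:sol} says that, along $L_\tau$, $F=0$ and
\begin{equation}\label{eq:trace}
\lambda\ell+X(\ell)+3\ell|d\ell|^2-\ell^2\big(2\mu_1+2\mu_2-\ddot\ell^{-1}|d\dot\ell|^2\big)=\ell(\ell^2K_1+2\ell\mu_1+\beta_1).
\end{equation}
From $\dot\beta_i=2(\dot\ell\mu_i-\ell\dot\mu_i)$ we get $\dot F=2\dot\ell N$ everywhere. Differentiating $F_\tau|_{L_\tau}=0$ twice therefore gives
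\begin{equation}\label{eq:F}
F=0,\qquad dF=0,\qquad\nabla^2F=2H\,d\dot\ell\otimes d\dot\ell\qquad\text{along }L_\tau,\quad\text{where }H:=N/\ddot\ell .
\end{equation}
On the other hand, \eqref{eq:beta} gives, everywhere,
\begin{equation}\label{eq:mixed}
d_1d_2F=2\ell\,(d\kappa_1\otimes d_2\ell-d_1\ell\otimes d\kappa_2)-\kappa\,\omega .
\end{equation}

\subsection{Conformally flat solitons}
The following is a local counterpart of results of Catino, Mantegazza and Mazzieri \cite{CM,CMM}. The envelope description gives a short proof.

\begin{proposition}\label{prop:flat}
A conformally flat Ricci soliton of dimension four has the form $dr^2+\varphi(r)^2\bar g$ near every point of a dense open set, where $\bar g$ has constant curvature. In polar coordinates for $\bar g$, it is of type (ii).
\end{proposition}
\begin{proof}
Take $h$ flat. Lemma~\ref{lem:MA} holds for every orthogonal splitting of $\bR^4$. Splittings spanned by eigenvectors of $\nabla^2q$ show that three eigenvalues agree, so $\nabla^2q=\mu h\pm\xi\otimes\xi$. If $\xi=0$, then $g$ has constant curvature.

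Otherwise, apply Lemma~\ref{lem:env} to a generic splitting. Then $\ell$ lies in $\mathcal S=\langle1,x_1,\dots,x_4,|x|^2\rangle$, so $N=0$ and $\dot F=0$. Hence $F=0$ everywhere, and $X$ is conformal. In \eqref{eq:trace}, $X(\ell)-\beta_1\ell$ lies in $\mathcal S$, the function $|d\ell|^2-2\mu_1\ell$ is constant, and $|d\dot\ell|^2$ is a positive constant on $L_\tau$. Thus $\ell^2=\ddot\ell\,\ell_1$ on $L_\tau$ for some $\ell_1\in\mathcal S$.

Identify $\mathcal S$ with the linear forms on $\bR^{5,1}$. Then $L_\tau$ is open in the projectivized null cone of $\ker\dot\ell\cong\bR^{4,1}$. The form $\ell^2-\ddot\ell\,\ell_1$ has rank at most three, so it vanishes on all of $\ker\dot\ell$. It follows that $\ddot\ell\in\langle\ell,\dot\ell\rangle$, and this plane is independent of $\tau$. Its pointwise stabilizer in $O(5,1)$ preserves each $L_\tau$ and each metric $\ell_\tau^{-2}h$, hence $g$. This group is the stabilizer of a non-zero vector of $\bR^{4,1}$, and it acts locally transitively on the leaves with isotropy algebra $\mathfrak{so}(3)$. This gives the stated form of $g$.
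\end{proof}

\subsection{Existence of the torus symmetry}

\begin{proposition}\label{prop:torus}
In case (b) of Lemma~\ref{lem:MA}, suppose that $\kappa\ne0$. Then $K_1,K_2$ are not both constant, and there are $x\in\cP_1$ and $y\in\cP_2$ with $\ell_\tau\in\langle1,x,y\rangle$ for all $\tau$. In particular, $g$ has the form \eqref{eq:toric}.
\end{proposition}
\begin{proof}
If neither curvature is constant, then $\cP=\langle1,x,y\rangle$ and we are done. So let $K_2$ be constant, and fix $\tau$.

On a slice $\{p\}\times\Sigma_2$, we have $N=\kappa\ell+\mathrm{const}$, so $F-\kappa\ell^2-\dv Y_2\in\cP_2$. The operator $\Delta_2+2K_2$ annihilates $\dv Y_2$. It sends $w\in\cP_2$ to a constant and $w^2$ to $4|dw|^2+\mathrm{const}$. Thus
\begin{equation}\label{eq:lapF}
(\Delta_2+2K_2)F=4\kappa|d_2\ell|^2+\mathrm{const}\qquad\text{on each slice.}
\end{equation}
The slice meets $L_\tau$ in a curve $\Gamma$ of constant geodesic curvature $k_g$, along which $|d_2\dot\ell|$ is constant. Let primes denote arclength derivatives along $\Gamma$, and let $w_n$ be the normal derivative. For $w\in\cP_2$,
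\begin{equation}\label{eq:curve}
w''=\mu(w)+k_gw_n,\qquad w_n'=-k_gw',\qquad w'''+(K_2+k_g^2)w'=0 .
\end{equation}

\smallskip\noindent\textbf{Step 1: $K_1$ is not constant.}
Suppose that it is. By \eqref{eq:F} and \eqref{eq:mixed}, $\kappa\omega=-2H\,d_1\dot\ell\otimes d_2\dot\ell$ along $L_\tau$. For $U\in T_p\Sigma_1$, write $\omega(U,\cdot)=dw$. Then $w$ is constant on $\Gamma$, and so is $w_n$. For some constant $C$, the differential of $w-C\dot\ell$ thus vanishes along $\Gamma$. It vanishes on the slice, since a non-zero Killing field on a surface has isolated zeros. Arguing likewise on $\Sigma_1$, we see that $\omega$ is a constant multiple of $d_1\dot\ell\otimes d_2\dot\ell$ and that $H$ is constant on $L_\tau$.

Now $F-H\dot\ell^2$ is a sum of functions on the two factors, and it vanishes with its differential along $L_\tau$. Hence $F=H\dot\ell^2$. Exchanging the factors changes the sign of $H$, so we may write $H=-c^2\kappa$. By \eqref{eq:lapF}, $|d_2\ell|^2+c^2|d_2\dot\ell|^2$ is constant. Its gradient and Hessian give
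\[
\mu_2\,d_2\ell+c^2\dot\mu_2\,d_2\dot\ell=0,\qquad(\mu_2^2+c^2\dot\mu_2^2)\,g_2=K_2\big(d_2\ell\otimes d_2\ell+c^2d_2\dot\ell\otimes d_2\dot\ell\big).
\]
If $\mu_2^2+c^2\dot\mu_2^2\ne0$, the first equation gives the right side of the second rank at most one, which is impossible. So $\mu_2=c\dot\mu_2=0$ and $K_2=0$. As $\omega=2c^2d_1\dot\ell\otimes d_2\dot\ell$, the functions $\ell,\beta_1,\beta_2$ are harmonic on the slices. Applying $\Delta_2$ to $F=H\dot\ell^2$ now gives $|d_2\ell|^2=-c^2|d_2\dot\ell|^2$, contrary to $d_2q\ne0$.

\smallskip\noindent\textbf{Step 2: $\ell$ is constant on $\Gamma$.}
By Step 1, $\cP_1=\langle1,x\rangle$ and $\omega=dx\otimes dw$, with $\kappa_x\neq0$. Along $L_\tau$,
\begin{equation}\label{eq:step2}
2\kappa_x\,\ell\,d_2\ell-\kappa\,dw=2H\dot\ell_x\,d_2\dot\ell .
\end{equation}
The tangential part is $\kappa_x(\ell^2)'=\kappa w'$, so both $\ell$ and $\ell^2$ satisfy the last equation in \eqref{eq:curve}. This gives $\ell'\ell''=0$.

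Suppose that $\ell'\ne0$ near some point of $L_\tau$. Then $\ell''=0$ and $K_2+k_g^2=0$. On $\Gamma$, therefore, $\ddot\ell$ is a non-zero polynomial in arclength and $N$ is linear. By \eqref{eq:F} and \eqref{eq:lapF}, $H|d_2\dot\ell|^2=2\kappa|d_2\ell|^2+\mathrm{const}$, while $(|d_2\ell|^2)''=-2K_2\ell'^2$. So $H$ is a polynomial, and $H\ddot\ell=N$ forces $K_2=0$. It follows that $k_g=\mu_2=\dot\mu_2=0$ and that $H$ is constant on $\Gamma$.

Choose Cartesian coordinates $(y,t)$ on $\Sigma_2$ in which the curves $\Gamma$ are the lines $y=\mathrm{const}$. Then $\ell$ is affine in $(x,y,t)$. Differentiating \eqref{eq:step2} in $t$ gives $\ell_y=0$ and $2\kappa_x\ell_t^2=\kappa w_{tt}$. Together with the tangential part, this shows that $\ell=\ell_tw_t/w_{tt}$ depends only on $t$ along $L_\tau$. Since $x$ and $t$ are independent on $L_\tau$, we get $\ell_x=0$, contrary to $d_1q\ne0$.

Hence $d_2\ell\wedge d_2\dot\ell=0$ on an open subset of $\Sigma_2$, so $d_2\dot\ell$ is a constant multiple of $d_2\ell$ for each $\tau$. The curve $d_2\ell_\tau$ therefore stays in a fixed line $\bR\,dy$.
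\end{proof}

\section{Toric solitons}\label{sec:toric}

Throughout Sections~\ref{sec:toric} and \ref{sec:cone}, except in Proposition~\ref{prop:exist}, we keep the hypotheses of Proposition~\ref{prop:torus}. Thus $\kappa=A''+B''\ne0$, the functions $A,B$ are not both polynomials of degree at most two, and no first or second derivative of $q(x,y)$ vanishes.

By \eqref{eq:F} and \eqref{eq:mixed}, $\omega$ is proportional to $dx\otimes dy$ along $L_\tau$. Since one of the $\cP_i$ is two-dimensional, it is a constant multiple of $dx\otimes dy$, and we denote the constant again by $\omega=\omega(\tau)$. Hence $X_\tau=T^x\nabla x+T^y\nabla y+Y_1+Y_2$, where the $Y_i$ do not depend on $\tau$ and
\begin{equation}\label{eq:T}
T=(T^x,T^y)=\omega\,(y,-x)+T_0(\tau),\qquad\dot T=2(\dot\ell\,D\ell-\ell\,D\dot\ell).
\end{equation}
Here $D$ is the Euclidean derivative in $(x,y)$.

The equation $F=0$ shows that the functions $\dv Y_i$ are independent of $s,t$. Then \eqref{eq:trace} shows that $Y_1(x)=\psi_1(x)$ and $Y_2(y)=\psi_2(y)$. So $(A,\psi_1)$ and $(B,\psi_2)$ satisfy \eqref{eq:NL}, with constants $c_1,c_2$. We may add a constant $C$ to $T^x$ and subtract $CA$ from $\psi_1$, and likewise for $y$. We call this a change of gauge. Evaluating $T_\tau$ along $L_\tau$, we can write the soliton equations as
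\begin{gather}
W:=q^2A''-(2qq_x+T^x)A'-\psi_1'-c_1=q^2B''-(2qq_y+T^y)B'-\psi_2'-c_2,\label{eq:W}\\
\begin{split}
\lambda q+\tfrac12qW&-q^2(Aq_{xx}+Bq_{yy}+A'q_x+B'q_y)+3q(Aq_x^2+Bq_y^2)\\
&+(T^xA+\psi_1)q_x+(T^yB+\psi_2)q_y=0 .
\end{split}\label{eq:E}
\end{gather}

\subsection{The two steady families}

\begin{proposition}\label{prop:exist}
The metrics of Table~\ref{tab} satisfy $\Ric_g+\operatorname{Hess}_gf=0$.
\end{proposition}
\begin{proof}
The $g$-gradient of $f$ is $T^x\nabla x+T^y\nabla y$ with $T=q^2Df$. So \eqref{eq:sol} amounts to $\operatorname{Sym}DT=-2qD^2q$, together with \eqref{eq:W} and \eqref{eq:E} for $\lambda=\psi_i=c_i=0$. The last two equations are linear in $(A,B)$, so we may treat the coefficients of $c,m,n$ separately.

For (N1), put
\begin{equation}\label{eq:delta}
\delta=\frac{k_1x^\alpha-k_2y^\alpha}{k_1x^\alpha+k_2y^\alpha},\qquad\ve=\nu-\alpha\delta .
\end{equation}
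Then $2xq_x=(1-\ve)q$, $2yq_y=(1+\ve)q$, and $x^2q_{xx}=y^2q_{yy}=-xyq_{xy}=\frac12\ve\nu q$. This gives the equation for $T=\nu q^2(1/x,-1/y)$. Each summand of $(A,B)$ has the form $(x^2P,y^2Q)$, with $P,Q$ monomials of degree $k\in\{0,\pm\alpha\}$. It satisfies $k(P-Q)=(\nu-\ve)(P+Q)$, which gives \eqref{eq:W}. The left side of \eqref{eq:E}, multiplied by $4q^{-3}$, is
\[
(k^2-1-4\ve\nu+3\ve^2)(P+Q)+(3\ve-\nu)\,k(P-Q)=(k^2-\alpha^2)(P+Q)=0 .
\]

For (N2), all derivatives of $q$ equal $w=k_1e^{x+y}$, and $T^x=T^y=-q^2$ satisfies its equation. Equation \eqref{eq:E} becomes
\[
\tfrac12W+w(3w-2q)(A+B)-qw(A'+B')=0 .
\]
The pair $(A,B)=(1,-1)$ is clearly a solution. For $(k_1e^x,k_2e^{-y})$, both sides of \eqref{eq:W} equal $2k_2qwe^{-y}$, while $A+B=qe^{-y}$ and $A'+B'=(w-k_2)e^{-y}$. So \eqref{eq:E} holds. The last summand follows by exchanging $x$ and $y$.
\end{proof}

\subsection{ODE system along the rulings}
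The leaves project to the lines $\dot\ell_\tau=0$ in the $(x,y)$-plane, which we call rulings. Parametrize a ruling by $r$, with constant velocity $(a,b)$, where $ab\ne0$. Set
\begin{gather*}
u=aq_x,\quad v=bq_y,\quad\sigma=u+v,\quad\ve=v-u,\quad\Omega=ab\,\omega,\\
\sA=A/a^2,\quad\sB=B/b^2,\quad\sS=\sA+\sB,\quad\eta_1=aT^x,\quad\eta_2=bT^y,\quad\rho=a^2q_{xx}=b^2q_{yy}=-ab\,q_{xy}.
\end{gather*}
A prime now means $d/dr$, except on $A,B,\psi_i$, where it keeps its usual meaning. The quantities in the first row are constant along the ruling, $q'=\sigma$, and $\eta_1'=-\eta_2'=\Omega$. By \eqref{eq:env}, $1/\rho$ is affine in $r$. Also $\kappa=\sS''$ and $N=q(\sA''-\sB'')-2(u\sA'-v\sB')$.

Put $\Phi=\psi_1'+c_1-\psi_2'-c_2$, so that $F=\ell N-T^xA'+T^yB'-\Phi$. The equations $F=F_x=F_y=0$ of \eqref{eq:F} are
\begin{align}
\Phi&=qN-\eta_1\sA'+\eta_2\sB',\label{eq:F0}\\
a\psi_1''&=q^2\sA'''-\eta_1\sA''-2qu\sB''-2u^2\sA'+(2uv-\Omega)\sB',\label{eq:F1}\\
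b\psi_2''&=q^2\sB'''-\eta_2\sB''-2qv\sA''-2v^2\sB'+(2uv+\Omega)\sA'.\label{eq:F2}
\end{align}
The last two hold whenever the first, which is \eqref{eq:W}, holds on all rulings. Counting initial values, we see that for given $q$ and $T$,
\begin{equation}\label{eq:dim}
\text{the pairs $(A',B')$ solving \eqref{eq:W} with $\Phi=0$ form a space of dimension at most three.}
\end{equation}

There is also a closed system for $\sA,\sB$:
\begin{align}
q(v\sA'''-u\sB''')&=\rho N+\tfrac12\Omega\kappa,\label{eq:L1}\\
q^2(v\sA'''+u\sB''')&=(\tfrac12\Omega-\sigma\ve)N+2quv\kappa+(q^2\rho\,\sS)''.\label{eq:L2}
\end{align}
The first equation compares $F_{xy}$ in \eqref{eq:F} and \eqref{eq:mixed}. For the second, differentiate \eqref{eq:E} twice along the ruling and eliminate $\psi_i''$ by \eqref{eq:F1} and \eqref{eq:F2}, noting that
\[
W'=2q(v\sA''+u\sB'')-(2uv+\Omega)\sA'-(2uv-\Omega)\sB'.
\]

Finally, define
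\[
G=q\Omega-v\eta_1+u\eta_2,\qquad\gamma=\eta_1+\eta_2,\qquad Z=v\eta_1+u\eta_2-2q^2\rho .
\]
The functions $G,\gamma$ are constant along the ruling. Substituting \eqref{eq:F0}--\eqref{eq:F2} on the left below, and removing third derivatives by \eqref{eq:L1} and \eqref{eq:L2}, gives
\begin{align}
2q(va\psi_1''-ub\psi_2'')-4uv\Phi&=G(q\kappa-2u\sA'-2v\sB')-ZN,\label{eq:I1}\\
2q(va\psi_1''+ub\psi_2'')+2\sigma\ve\Phi&=qG(\sA''-\sB'')-q(Z\sS)''+2\ve G\sS'-2\ve\gamma(u\sA'-v\sB').\label{eq:I2}
\end{align}

\subsection{Analytic continuation}\label{ssec:cont}
Since $uv\ne0$, equations \eqref{eq:L1} and \eqref{eq:L2} can be solved for $\sA''',\sB'''$. They form a linear system with rational coefficients on each complexified ruling. Its only possible finite singularities are the zero $p_*(\tau)$ of $q$, which exists if $\sigma\ne0$, and the zero $p_0(\tau)$ of $\ddot\ell$, which exists if the slope of the rulings varies.

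Differentiating the equations defining these points gives $d\ell(\dot p_*)=0$ and $d\dot\ell(\dot p_0)=0$. So each of them is either fixed or moves in both coordinates. If $p_*$ is fixed, then all rulings pass through it, $p_0=p_*$, and $q$ is homogeneous about this point.

Moving singularities are removable, for the following reason. Suppose that for every $\tau$, a holomorphic germ continues along all paths avoiding a closed discrete set $\mathcal Z_\tau\subset\bC$, and that $\bigcap_\tau\mathcal Z_\tau=\emptyset$. Then the germ is entire, because a singular point on its circle of convergence would lie in every $\mathcal Z_\tau$. By \eqref{eq:F1} and \eqref{eq:F2}, the $\psi_i$ continue together with $A,B$, and all the identities above persist.

\subsection{Parallel rulings}
Here $(a,b)$ can be taken constant. Then $\sigma$ is constant, and $\rho$ is constant along each ruling.

\begin{lemma}\label{lem:cyl}
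If the rulings are parallel, then $\sigma=0$.
\end{lemma}
\begin{proof}
Otherwise normalize $\sigma=1$ and $r=q$. The point $p_*$ moves, so $A,B$ are entire. We show that they are polynomials. Since $u$ is not constant, we may fix a ruling with $u\ne v$. By \eqref{eq:L1} and \eqref{eq:L2},
\[
\mathbf y=(\sA'',\sB'',\sA'/r,\sB'/r,\sA/r^2,\sB/r^2)\quad\text{satisfies}\quad\mathbf y'=\big(\Lambda+O(1/r)\big)\mathbf y .
\]
The constant real matrix $\Lambda$ has upper left block $\operatorname{diag}(\rho/v,\rho/u)$, and its last four rows vanish. It is thus diagonalizable over $\bR$. Hence $\sA,\sB$ have exponential type, and they grow at most polynomially on the imaginary axis.

On each real half-axis we apply Perron's theorem \cite[Ch.~X, \S11]{Ha}: a non-zero solution of such a system equals its projection to one eigenspace of $\Lambda$, up to $o(|\mathbf y|)$. If the eigenvalue $\chi$ has $\chi r\le0$, the error term $O(1/r)$ allows at most polynomial growth. Suppose instead that $\chi r>0$, say $\chi=\rho/v$. Then $|\mathbf y|\sim|\sA''|$ and $\sA'''/\sA''\to\chi$, so $\sA,\dots,\sA'''$ are comparable and grow exponentially. By \eqref{eq:NL}, $(\psi_1/A)'=c_1/A$, so $\psi_1/A$ is bounded and
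\[
\psi_1''=(\psi_1A''+c_1A')/A=O(|\sA''|).
\]
In \eqref{eq:F1}, the term $q^2\sA'''$ then has size $r^2|\sA''|$ and all others are $O(|r\sA''|)$, which is impossible. The Phragm\'en--Lindel\"of principle in the four quadrants now shows that $A,B$ are polynomials.

Let $(\sA,\sB)\sim(a_*,b_*)r^{k+2}$, where $k\ge1$ and $(a_*,b_*)\ne0$ does not depend on $\tau$. The terms of order $r^{k+1}$ in \eqref{eq:L1} give $(k+1)(a_*-b_*)=2(ua_*-vb_*)$. As $u=1-v$ varies, this forces $a_*+b_*=0$ and then $ka_*=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:parallel}
If the rulings are parallel, then $g$ belongs to $\mathrm{(N2)}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:cyl} we may rescale so that $(a,b)=(1,-1)$ and $q=q(z)$, where $z=x+y$. Then $u=-v=q_z$ and $\rho=q_{zz}$. The system \eqref{eq:L1}, \eqref{eq:L2} has constant coefficients, so $A,B,\psi_i$ are exponential polynomials. We first show that $\Omega=0$ and $G=\pm Z$.

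Suppose that a non-zero exponent $j$ in $r$ occurs in $(\sA,\sB)$. Changing the signs of $x,y$ if necessary, we may assume that it is larger than $0$. By Lemma~\ref{lem:NL}(b), in a suitable (possibly complex) gauge the $\psi_i$ do not contain it. Let $(a_*,b_*)r^ie^{jr}$ be the leading term of this component. The terms $r^{i+1}e^{jr}$ in \eqref{eq:F1} and \eqref{eq:F2} give $\Omega=0$, so $G=u\gamma$ and $Z'=0$. Then \eqref{eq:I2} and \eqref{eq:I1} give
\[
(G-Z)a_*=(G+Z)b_*,\qquad(qj-2u)(G-Z)a_*+(qj+2u)(G+Z)b_*=0 .
\]
Hence $(G-Z)a_*=(G+Z)b_*=0$, as required.

Otherwise $A,B$ are polynomials, and we can make the $\psi_i$ affine. Let $(\sA,\sB)\sim(a_*,b_*)r^{k+2}$ with $k\ge1$. At order $r^{k+1}$, \eqref{eq:L1} gives $a_*+b_*=0$ and \eqref{eq:F1} gives $k\Omega a_*=0$. So $\Omega=0$, and \eqref{eq:I2} becomes $G(\sA''-\sB'')=Z\kappa$. Its top order gives $G=0$, and then $Z=0$.

The relation $G=\pm Z$ says that one of $T^x,T^y$ equals $-q^2q_{zz}/q_z$. By \eqref{eq:T}, both are functions of $z$ with derivative $-2qq_{zz}$. Hence $q_{zz}/q_z$ is constant. After rescaling, $q=k_1e^z+k_2$, and we choose the gauge $T^x=T^y=-q^2$, in which $G=\gamma=Z=0$. Now \eqref{eq:I1} and \eqref{eq:I2} give $\Phi_x=\Phi_y=q_z\Phi/q$. So $\Phi$ is a constant multiple of $q$, and $\Phi_{xy}=0$ forces $\Phi=0$. In particular the $\psi_i$ are affine.

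The pair $(A',B')=(1,1)$ solves \eqref{eq:W} with $\Phi=0$. By \eqref{eq:dim} and Proposition~\ref{prop:exist}, $(A,B)$ is a pair from (N2) plus $(px+a_0,py+b_0)$. The coefficient of $(k_1e^{z})^3$ in \eqref{eq:E} is then $pz+a_0+b_0-\frac52p$. So $p=0$ and $a_0+b_0=0$.
\end{proof}

\subsection{Rulings of varying slope}
In this case $\sigma\ne0$, for otherwise $D\dot\ell$ would be parallel to $D\ell$ and the slope would be constant. We normalize $\sigma=1$, $r=q$ and $\tau=\log|b/a|$. Then $\dot a=-va$ and $\dot b=ub$. Put
\[
\rho_0=b\dot\ell_y=-a\dot\ell_x\ne0,\qquad q_0=\ell(p_0).
\]
Differentiating $a\dot\ell_x+b\dot\ell_y=0$ gives $\ddot\ell=-\rho_0(r-q_0)$ on the ruling, so $\rho=\rho_0/(r-q_0)$. From \eqref{eq:T}, evaluating $\gamma$ at $p_0$, we find
\begin{equation}\label{eq:dyn}
\dot\ve=2\rho_0+\tfrac12(1-\ve^2),\qquad\dot\Omega=2\rho_0-\ve\Omega,\qquad\dot G=-\ve G-\rho_0\gamma,\qquad\dot\gamma=G-q_0\Omega .
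\end{equation}
The definition of $Z$ becomes
\begin{equation}\label{eq:Z}
Z=-\dot\Omega\,r+Z_0-\frac{2\rho_0q_0^2}{r-q_0},\qquad Z_0=\tfrac12(1-\ve^2)\gamma-\ve G-2\rho_0q_0 .
\end{equation}

\begin{proposition}\label{prop:homog}
If the slope of the rulings varies, then $q$ is homogeneous of degree one after translating $x,y$.
\end{proposition}
\begin{proof}
Suppose that it is not, so that $p_*$ moves. We may assume $q_0\neq0$. Indeed, if $q_0$ vanished identically, then $p_*=p_0$, and its velocity would be annihilated by the independent forms $d\ell$ and $d\dot\ell$.

\smallskip\noindent\textbf{Step 1: $A$ and $B$ are polynomials.}
The system \eqref{eq:L1}, \eqref{eq:L2} has regular singular points at $r=q_0$ and $r=\infty$. If $p_0$ moves, then $A,B$ are entire by \S\ref{ssec:cont} and have polynomial growth, so they are polynomials.

If $p_0$ is fixed, place it at the origin and arrange that $x,y>0$. By \S\ref{ssec:cont}, $A$ is an entire function of $\log x$. It has finite-dimensional monodromy and moderate growth at $0$ and $\infty$, so $A\in\cR$. The same holds for $B$, and hence for the $\psi_i$. Here $q_0$ is constant and $q-q_0$ is homogeneous of degree one. The field $S=T+2\ell D\ell$ has $\dot S=4\dot\ell D\ell$, which vanishes at the origin. So in a suitable gauge $S$ is homogeneous of degree one too. Equation \eqref{eq:W} is
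\begin{equation}\label{eq:C1}
q^2(A''-B'')-S^xA'+S^yB'=\Phi .
\end{equation}
Suppose that some $A_j$ or $B_j$ is not a polynomial, and take the smallest such $j$. In the component of \eqref{eq:C1} of exponent $j-2$ in $r$, these functions contribute $q_0^2(A_j''-B_j'')$. If $j\ne2$, Lemma~\ref{lem:NL} shows that all other contributions come from polynomial components. They vanish unless $j\in\{3,4,\dots\}$, and they never contain logarithms. Since $x^{j-2}$ and $y^{j-2}$ are independent, $A_j$ and $B_j$ are polynomials, a contradiction.

If $j=2$, say with $A_2$ not a polynomial, separation of variables shows that $q_0^2A_2''-(\psi_1)_1'$ is constant. The largest exponent of $A$ is not $1$, so $(\psi_1)_1$ is linear by Lemma~\ref{lem:NL}. Thus $A_2''$ is constant, again a contradiction.

\smallskip\noindent\textbf{Step 2: expansion at infinity.}
By Lemma~\ref{lem:NL} we may take the $\psi_i$ affine, so that $\Phi$ is constant. Let $k+2\ge3$ be the larger of the degrees of $A,B$. The leading coefficients of $\sA,\sB$ are constant multiples of $a^k,b^k$. So $\delta=\lim_{r\to\infty}(\sA-\sB)/\sS$ is finite for generic $\tau$, and $\dot\delta=-\frac k2(1-\delta^2)$. Up to a common factor,
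\[
\sS'\sim r^{k+1},\qquad2(u\sA'-v\sB')\sim(\delta-\ve)r^{k+1},\qquad2(u\sA'+v\sB')\sim(1-\ve\delta)r^{k+1}.
\]
At order $r^{k+2}$, \eqref{eq:I2} gives $\dot\Omega=0$ and \eqref{eq:F0} gives $\Omega=k\delta+\ve$. Call this constant $\nu$. By \eqref{eq:dyn}, $\ve\nu=2\rho_0\ne0$, and $\dot\ve=-k\dot\delta$ gives $k^2=1+\nu^2$. At order $r^{k+1}$, \eqref{eq:I1} and \eqref{eq:I2} give
\begin{equation}\label{eq:next}
\nu Z_0=(k+\ve\delta)G,\qquad(k+1)(\delta G-Z_0)+2\ve G=\ve(\delta-\ve)\gamma .
\end{equation}
Eliminating $Z_0$, we obtain
\begin{equation}\label{eq:R1}
\big(2\ve\nu-k(k+1)(1-\delta^2)\big)G=\ve\nu(\delta-\ve)\gamma .
\end{equation}
If $\delta^2=1$, then $Z_0=\delta G$ and $2G=(\delta-\ve)\gamma$. Now \eqref{eq:Z} gives $q_0=0$, a contradiction.

Otherwise $\delta$ is a non-constant M\"obius function of $e^{k\tau}$, and it takes every value except $\pm1$ for complex $\tau$. By \eqref{eq:Z} and \eqref{eq:next}, $\ve q_0$ is a combination of $G,\gamma$ with coefficients polynomial in $\delta$. The last two equations of \eqref{eq:dyn} are thus a linear system for $(G,\gamma)$, holomorphic wherever $\ve\ne0,\infty$.

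Continue the solution to a point where $\delta=\ve=\nu/(k+1)$. There $1-\delta^2=2/(k+1)$, so \eqref{eq:R1} reads $-2G=0$, and its derivative reads $-2\dot G=-k\ve\nu\gamma$. But \eqref{eq:dyn} gives $-2\dot G=\ve\nu\gamma$. Hence $G=\gamma=0$ at this point, and therefore identically. Once more $q_0=0$, a contradiction.
\end{proof}

\section{Conformally cylindrical base}\label{sec:cone}

\begin{proposition}\label{prop:cone}
If $q$ is homogeneous of degree one, then $g$ belongs to $\mathrm{(N1)}$.
\end{proposition}
\begin{proof}
Arrange that $x,y>0$ and choose the gauge in which $T$ is homogeneous. Then
\[
(a,b)=(x,y)/q,\qquad\tau=\log(y/x),\qquad\eta_1=-\eta_2=\Omega r,\qquad q_0=G=\gamma=0,\qquad Z=-\dot\Omega r .
\]
The system \eqref{eq:L1}, \eqref{eq:L2} is of Euler type, so $A,B,\psi_i\in\cR$. Each component $(A_j,B_j,(\psi_1)_{j+1},(\psi_2)_{j+1})$ solves the linear equations \eqref{eq:W}--\eqref{eq:I2} separately, with the constants $\lambda,c_i$ assigned to $j=0$.

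The exponent $1$ does not occur in $A,B$. Indeed, its top logarithmic coefficient $(a_1x,b_1y)$ would solve \eqref{eq:L1}. This gives $a_1q_x=b_1q_y$, whereas $q_x/q_y$ is not constant. By Lemma~\ref{lem:NL}, $(\psi_1)_1=p_1x$ and $(\psi_2)_1=p_2y$ for constants $p_i$, and
\begin{equation}\label{eq:source}
(\psi_1)_j''\in\bC A_j'',\qquad(\psi_2)_j''\in\bC B_j''\qquad\text{for all }j .
\end{equation}

\smallskip\noindent\textbf{Step 1: the conformal factor.}
Suppose that $\dot\Omega\ne0$, so that we may also assume $\Omega\neq0$. Consider the component with the largest $j$ such that $A_j''+B_j''\ne0$. The function $A_{j+1}''=-B_{j+1}''$ is constant and has exponent $j-1\ne0$, so it vanishes. By \eqref{eq:source}, our component has $\psi_i''=0$ and constant $\Phi$, with $\Phi=0$ unless $j=0$. Equations \eqref{eq:I1} and \eqref{eq:F0} read
\begin{equation}\label{eq:cone1}
\dot\Omega\,rN=-4uv\Phi,\qquad rN=\Omega r\sS'+\Phi .
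\end{equation}
If $\Phi=0$, then $\sS'=0$, contrary to the choice of $j$. So $j=0$ and $\Phi=(p_1+c_1)-(p_2+c_2)\ne0$.

The only possible component of larger exponent is $(cx^2,-cy^2)$. Apply \eqref{eq:NL} to the function $\psi_1-CA$ of Lemma~\ref{lem:NL}. If $c\ne0$, the terms of exponent $2$ give $p_1+c_1=0$. If $c=0$ and $A_0$ is not constant, those of exponent $0$ give $(p_1-c_1)A_0=p_1xA_0'$, so $p_1=c_1=0$. The same holds for $B$. Since $\Phi\ne0$, one of $A_0,B_0$ is constant, say $B_0$.

By \eqref{eq:cone1}, we may scale our component on a given ruling so that $\sA'=\sS'=1/r$. Then $rN=-(1+2u)$, and \eqref{eq:I2} gives $\dot\Omega=2\ve\Phi$. With \eqref{eq:cone1}, this yields $2uv=\ve(1+2u)$, that is, $2u^2+2u=1$. But \eqref{eq:F1} gives $\Omega=2u^2-2$, so $\Omega$ is constant, a contradiction.

Hence $\Omega=\nu$ is constant, and $\ve\nu=2\rho_0\ne0$. Put $\alpha=\sqrt{1+\nu^2}$. The first equation of \eqref{eq:dyn} becomes $2\dot\ve=\alpha^2-(\nu-\ve)^2$, whose general solution is \eqref{eq:delta}. Integrating $xq_x=uq$ and $yq_y=vq$ gives the conformal factor of (N1). By \eqref{eq:dim} and the computation in Proposition~\ref{prop:exist}, the solutions $(A',B')$ of \eqref{eq:W} with $\Phi=0$ are spanned by
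\begin{equation}\label{eq:basis}
(x,-y),\qquad(k_1x^{1+\alpha},k_2y^{1+\alpha}),\qquad(k_2x^{1-\alpha},k_1y^{1-\alpha}).
\end{equation}

\smallskip\noindent\textbf{Step 2: $\Phi=0$.}
We return to the full solution. The right sides of \eqref{eq:I1} and \eqref{eq:I2} now vanish, so
\[
x\Phi_x=h_1\Phi,\qquad y\Phi_y=h_2\Phi,\qquad\text{where }h_1=\frac{1-2v^2}{2v},\quad h_2=\frac{1-2u^2}{2u}.
\]
Suppose that $\Phi\ne0$. Cross-differentiation shows that $h_1+h_2=\frac1{2uv}-1$ is constant. So $u,v$ are constant and $\Phi=Cx^{h_1}y^{h_2}$. Since $\Phi_{xy}=0$, we may assume by symmetry that $h_2=0$. Then $h_1=2u=\pm\sqrt2$, and $\dot\ve=0$ gives $\nu=1$ and $\alpha=\sqrt2$. By \eqref{eq:source}, $A_j''\ne0$ for $j=1+h_1$. This component has $\Phi=0$, so \eqref{eq:basis} requires $j\in\{2,2\pm\sqrt2\}$, which is false.

\smallskip\noindent\textbf{Step 3: the constants of integration.}
By \eqref{eq:basis}, $(A,B)$ is a pair from (N1) plus a remainder $(A_0,B_0)$. The remainder is constant, except that for $\alpha=2$ it may include a multiple of $(k_2\log x,k_1\log y)$. By Proposition~\ref{prop:exist}, the component $j=0$ of \eqref{eq:E} gives
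\begin{equation}\label{eq:last}
\frac{q^2}{x^2}\Big(E_1A_0+\tfrac12x^2A_0''-(2u+\tfrac\nu2)xA_0'\Big)+\frac{q^2}{y^2}\big(E_2B_0-vyB_0'\big)=C-p_1u-p_2v,
\end{equation}
where $E_1=3u^2+\nu u-\rho_0$, $E_2=3v^2-\nu v-\rho_0$, and $C$ is constant. After clearing denominators, this identity extends analytically to all $x,y>0$.

By symmetry assume $k_1\ne0$, and let $x\to\infty$ with $y$ fixed. Then
\[
u\to u_\infty=\tfrac12(1-\nu+\alpha)>0,\qquad v\to v_\infty=\tfrac12(1+\nu-\alpha)\ne0,\qquad y/q\to0,
\]
while $E_1\to(2+\alpha)u_\infty$ and $E_2\to(2-\alpha)v_\infty$. Multiplying \eqref{eq:last} by $y^2/q^2$ and passing to the limit gives $yB_0'=(2-\alpha)B_0$. So there is no logarithm, and $B_0=0$ unless $\alpha=2$. If $\alpha=2$, we can make $B_0=0$ by changing $n$.

Now $A_0E_1q^2/x^2=C-p_1u-p_2v$ with $A_0$ constant. The right side is a convergent power series in $(y/x)^\alpha$. If $A_0\ne0$, the left side is asymptotic to a non-zero multiple of $(y/x)^{2v_\infty}$. This is impossible, because $0\ne2v_\infty<1<\alpha$. Hence $A_0=0$.
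\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:toric}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Where $\kappa$ vanishes identically, Proposition~\ref{prop:flat} gives (ii). Let $\kappa\ne0$. In case (a) of Lemma~\ref{lem:MA}, Proposition~\ref{prop:split} gives (i), (ii) or (iii). In case (b), the metric is toric by Proposition~\ref{prop:torus}. If the rulings are parallel, Proposition~\ref{prop:parallel} gives (N2). Otherwise Propositions~\ref{prop:homog} and~\ref{prop:cone} give (N1). The converse is Proposition~\ref{prop:exist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Here $\kappa\ne0$ and $q$ depends on both factors, so the preceding proof leads to (iii) or (iv) for the given product metric. The Killing potentials it produces have differentials proportional to $d_1q$ and $d_2q$. They are therefore affine functions of the given $x$ and $y$.
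\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
For a metric \eqref{eq:toric},
\[
\Delta_gf-|df|_g^2=q^4e^f\big(\partial_x(q^{-2}e^{-f}Af_x)+\partial_y(q^{-2}e^{-f}Bf_y)\big).
\]
Put $(\bar x,\bar y)=(x^\alpha,y^\alpha)$ in (N1) and $(\bar x,\bar y)=(e^x,e^{-y})$ in (N2). In both cases the right side is a multiple of
\[
\partial_{\bar x}\frac{mk_1\bar x^2+c\bar x+nk_2}{(k_1\bar x+k_2\bar y)^2}-\partial_{\bar y}\frac{mk_2\bar y^2-c\bar y+nk_1}{(k_1\bar x+k_2\bar y)^2}=0 .
\]
So the scalar curvature is $R=-\Delta_gf=-|df|_g^2<0$.

Suppose that such a metric occurs in a complete soliton. Ricci solitons are real analytic \cite{Ko}. A solution of $\nabla^g\theta=-\Ric_g$ gives a parallel section $(\theta,1)$ of an analytic connection on $T^*M\oplus\bR$. As in \cite{No}, the local solution $\theta=df$ therefore extends to the universal cover, which becomes a complete steady gradient soliton. Such a soliton has $R\ge0$ by \cite{Ch,ZZ}, a contradiction. Finally, if case (iii) occurs on an open set, then $g$ is Einstein by analyticity.
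\end{proof}

\begin{remark}\label{rem:new}
Where $\kappa\ne0$, the simple eigenlines of $W^\pm$ are spanned by the sum and the difference of the area forms of the factors. So $g$ determines the splitting, and hence determines $q$ up to a constant factor. A member of Table~\ref{tab} with $k_1k_2\ne0$ and $A''+B''\ne0$ is not conformally flat, and it is not Einstein because $q_{xy}\ne0$. It also has $(\log q)_{xy}\ne0$. It is therefore not locally isometric to a product, to a warped product as in (ii), or to a metric (S5) or (S7) of \cite{FT}.
\end{remark}

\end{document}
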